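\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{mathrsfs}
\usepackage[all]{xy}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem*{rmk*}{Remark}

\newcommand\Om{\Omega}
\newcommand\del{\partial}
\newcommand\op{\mathcal}
\newcommand\cat{\mathbf}
\newcommand{\cohoch}{\widehat{\mathscr H}}
\newcommand{\Db}{\overline\Delta}
\newcommand{\Lt}{\widetilde L}
\DeclareMathOperator*{\colim}{colim}

\begin{document}
\title[CoHochschild complexes and universal covers]{CoHochschild complexes, coincidence spaces and universal covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hess, Parent and Scott proposed the coHochschild complex of $C_*L$ with coefficients in $C_*K$ as a model, comultiplicative up to chain homotopy, for the homotopy coincidence space of two simplicial maps $g,h:K\to L$ with reduced target. We give a short proof of their theorem that presupposes no model for any loop space. Acyclic models provide the comparison map and its comultiplicativity. To see that it is a quasi-isomorphism it suffices to examine a single $K$, the universal cover of $L$, for which both sides can be computed by inspection.

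The original statement needs a correction when $L$ has nondegenerate edges. We show that the comparison map is a quasi-isomorphism for all $K$, $g$ and $h$ precisely when the fundamental monoid of $L$ is a group, and that the theorem holds for every reduced $L$ once the edges are inverted in the cobar construction.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

The cobar construction of Adams \cite{adams} computes the homology of a based loop space from the coalgebra of chains on the space itself. The coHochschild complex plays the same role for free loop spaces and, more generally, for the \emph{homotopy coincidence space}
$$\op E_{g,h}=\big\{(x,\ell)\in X\times Y^{I}\mid \ell(0)=g(x),\ \ell(1)=h(x)\big\}$$
of two continuous maps $g,h:X\to Y$.

Let $g,h:K\to L$ be simplicial maps with $L$ reduced. In \cite{hps} Hess, Parent and Scott equipped the coHochschild complex $\cohoch(C_*K,C_*L)$ with a comultiplication. Their main theorem \cite[Theorem 3.1]{hps} asserts that there is a quasi-isomorphism from this complex to $S_*\op E_{|g|,|h|}$ that is comultiplicative up to chain homotopy. The purpose of this article is to give an elementary proof.

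Taken literally, the assertion is false: it fails in degree $0$ when $L$ is the dunce cap (Example \ref{ex:dunce}). The reason is by now familiar \cite{hess-tonks, rivera}. In the cobar construction the edges of $L$ generate a monoid, which need not be a group. We call $L$ \emph{grouplike} if it is a group, as happens for all $1$-reduced simplicial sets and all reduced Kan complexes. This is the only obstruction.

\begin{thm*}[Theorem \ref{thm:main}]
For simplicial maps $g,h:K\to L$ with $L$ reduced, there is a natural chain map
$$\theta:\cohoch(C_*K,C_*L)\to S_*\op E_{|g|,|h|}$$
that is comultiplicative up to natural chain homotopy. Given $L$, it is a quasi-isomorphism for all $K$, $g$ and $h$ if and only if $L$ is grouplike.
\end{thm*}

To retain all reduced $L$, one inverts the edges in the cobar construction. The resulting extended complex $\cohoch^{\pm}(C_*K,C_*L)$ is equal to $\cohoch(C_*K,C_*L)$ when $L$ is $1$-reduced, and its comultiplication is given by the same formula.

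\begin{thm*}[Theorem \ref{thm:ext}]
For all simplicial maps $g,h:K\to L$ with $L$ reduced, there is a quasi-isomorphism
$$\cohoch^{\pm}(C_*K,C_*L)\xrightarrow{\simeq}S_*\op E_{|g|,|h|}$$
that is comultiplicative up to chain homotopy.
\end{thm*}

The proof of the first theorem rests on three observations. First, the coincidence spaces of the universal examples have weakly contractible components, so that the existence and the comultiplicativity of $\theta$ are both questions about degree $0$. Second, as functors of $K$, the source and the target of $\theta$ are homology theories, and a map of such theories is an equivalence as soon as it is one on a single simply connected object. Third, on the universal cover of $L$ the homology of each side is visibly the group ring of $\pi_1|L|$. Apart from the acyclic models theorem, we use only basic facts about simplicial sets, singular homology, fibrations and coverings. In particular Adams' theorem is not an input: the quasi-isomorphism $\Om C_*L\simeq S_*\Om|L|$ comes out as the case $K=\Delta[0]$.

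\begin{rmk*}
The argument in \cite{hps} passes through a twisted cartesian product with the Kan loop group, an extended perturbation lemma and Szczarba's equivalence, and then builds a comparison map by a multiple induction over acyclic models. The models we use are essentially theirs, and the method of acyclic models in this subject goes back to Brown \cite{brown}. Mapping directly to singular chains, and prescribing the map only on $H_0$, lets us dispense with everything else. The step of \cite{hps} that fails for general reduced $L$ is the appeal to Szczarba's map as a quasi-isomorphism; see \cite{hess-tonks}.
\end{rmk*}

\begin{rmk*}
Other routes to results of this kind are known. For free loop spaces, Saneblidze \cite{saneblidze} and Rivera and Saneblidze \cite{rs} realize the coHochschild complex by a space glued from cubes and freehedra. It is compared with the free loop space by means of a quasi-fibration, and a comultiplication comes from an explicit diagonal of the polytopes. See also \cite{rt} and, for cubical sets, \cite{saneblidze2}. Rivera \cite{rivera} deduces the additive statement for free loop spaces, in both the grouplike and the extended form, from the theorem of Goodwillie and Burghelea--Fiedorowicz and the non-simply connected version of Adams' theorem \cite{rz}. Franz \cite{franz} shows by direct computation that Szczarba's maps for twisted cartesian products are even strictly comultiplicative.

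Universal covers have also been used before. Rivera and Zeinalian \cite{rz2} describe their chains as twisted tensor products, and Rivera and Wang \cite{rw} use them to reduce the general cobar theorem to Adams' simply connected one. Here the universal cover serves instead as a test object, and no simply connected case is assumed. The induction in Proposition \ref{prop:compare} is in the spirit of the comparison theorem for spectral sequences \cite{zeeman}, and the computation in Lemma \ref{lem:cover} is the classical one behind the standard resolutions over tensor algebras and free groups.
\end{rmk*}

\subsection*{Notation and conventions}
\begin{itemize}
\item As in \cite{hps}, the ground ring $R$ is a principal ideal domain. Chain complexes are nonnegatively graded.
\item We write $C_*$ for normalized simplicial chains and $S_*$ for normalized singular chains. Both carry the Alexander-Whitney comultiplication $\Delta$.
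\item The face of a simplex $x$ spanned by the vertices $i,\dots,j$ is $x_{i\dots j}$, and $K^n$ is the $n$-skeleton of $K$. We let $\Db[n]$ be the reduced simplicial set obtained from $\Delta[n]$ by identifying all vertices.
\item A \emph{pair} consists of a simplicial set $K$, a reduced simplicial set $L$ and two maps $g,h:K\to L$. Pairs form a category $\cat{Pair}$, whose morphisms are maps $K\to K'$, $L\to L'$ commuting with the structure maps. Those with $K$ reduced span a full subcategory $\cat{Pair}_0$.
\end{itemize}

\section{The coHochschild complex of a pair of simplicial maps}

In this section we fix our signs and record the differentials in low degrees.

\subsection{The cobar construction and the fundamental monoid}

Let $L$ be reduced. The \emph{cobar construction} $\Om C_*L$ is the tensor algebra on generators $[y]=s^{-1}y$ of degree $n-1$, one for each nondegenerate $n$-simplex $y$ with $n\geq1$. We set $[y]=0$ if $y$ is a vertex or is degenerate. The differential is the derivation with
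$$d[y]=-[dy]+\sum_{0<i<n}(-1)^i[y_{0\dots i}][y_{i\dots n}].$$
For an edge $a$ put $t_a=1+[a]$, so that $t_a=1$ if $a$ is degenerate. For a $2$-simplex $y$ the formula becomes
\begin{equation}\label{eqn:d2}
d[y]=t_{y_{02}}-t_{y_{01}}t_{y_{12}}.
\end{equation}
Hence $H_0\Om C_*L=R[M(L)]$, where the \emph{fundamental monoid} $M(L)$ is generated by the $t_a$, subject to the relations $t_{y_{02}}=t_{y_{01}}t_{y_{12}}$. The group with the same presentation is $\pi=\pi_1|L|$.

\begin{defn}
A reduced simplicial set $L$ is \emph{grouplike} if $M(L)$ is a group. For any reduced $L$, the \emph{extended cobar construction} $\Om^{\pm}C_*L$ of \cite{hess-tonks} is the chain algebra obtained from $\Om C_*L$ by adjoining inverses of the cycles $t_a$.
\end{defn}

From now on $A$ denotes either $\Om C_*L$ or $\Om^{\pm}C_*L$. For a nondegenerate simplex $y$ of positive dimension, put $z_y=t_y$ if $y$ is an edge and $z_y=[y]$ otherwise. Then $A$ has an $R$-basis consisting of the reduced words in the letters $z_y$ and, in the extended case, $t_a^{-1}$. We let $\epsilon:A\to R[\pi]$ be the algebra map that sends $t_a$ to the class of the loop $a$ and vanishes in positive degrees.

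\subsection{The coHochschild complex}

Given a pair $g,h:K\to L$, let $\cohoch(K;A)$ be the graded module $C_*K\otimes A$ with differential
\begin{equation}\label{eqn:d}
\begin{split}
d(x\otimes w)={}&dx\otimes w+(-1)^nx\otimes dw-\sum_{i=0}^{n-1}(-1)^i\,x_{0\dots i}\otimes[hx_{i\dots n}]\,w\\
&+\sum_{i=1}^{n}(-1)^{(i-1)(n-i+|w|)}\,x_{i\dots n}\otimes w\,[gx_{0\dots i}]
\end{split}
\end{equation}
for $x\in K_n$. The \emph{coHochschild complex} of \cite{hps} and its extended version are
$$\cohoch(C_*K,C_*L)=\cohoch(K;\Om C_*L),\qquad \cohoch^{\pm}(C_*K,C_*L)=\cohoch(K;\Om^{\pm}C_*L).$$
We write $\cohoch$ for the first of these, regarded as a functor on $\cat{Pair}$. If $x$ is an edge and $w$ has degree $0$, then \eqref{eqn:d} reads
\begin{equation}\label{eqn:d1}
d(x\otimes w)=x_1\otimes w\,t_{gx}-x_0\otimes t_{hx}\,w.
\end{equation}

\section{Comultiplicative structure in degree zero}\label{sec:comult}

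The comultiplication $\widehat\psi$ that appears in the theorem is defined in \cite[Section 2]{hps}. One starts from natural chain algebra maps $\omega_L:\Om C_*L\to\Om(C_*L\otimes C_*L)$ with linear part $\Delta$, and from Milgram's chain algebra map $q:\Om(C\otimes C)\to\Om C\otimes\Om C$. The latter sends $[c\otimes1]$ to $[c]\otimes1$, sends $[1\otimes c]$ to $1\otimes[c]$, and kills the other generators. Put $\psi=q\omega_L$. To form $\widehat\psi(x\otimes w)$, one singles out a letter in each word of $\omega_K[x]$, pushes the remaining letters into $L$, places them on either side of $\omega_L(w)$, and applies $q$.

We need only the shape of this definition, and our results hold for any $\psi$ and $\widehat\psi$ of the same shape.
\begin{enumerate}
\item[(D1)] The map $\psi:\Om C_*L\to\Om C_*L\otimes\Om C_*L$ is a natural map of chain algebras, and $\psi[y]=[y]\otimes1+1\otimes[y]$ modulo terms with at least two bracket factors.
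\item[(D2)] The map $\widehat\psi:\cohoch\to\cohoch\otimes\cohoch$ is a natural chain map of the form
\begin{equation}\label{eqn:psi}
\widehat\psi(x\otimes w)=\sum\pm(x'\otimes u'w'v')\otimes(x''\otimes u''w''v'').
\end{equation}
Here $\psi(w)=\sum w'\otimes w''$, the signs are Koszul signs, and the tensor formed by $x',x''\in C_*K$ and $u',v',u'',v''\in\Om C_*L$ depends only on $x$, linearly and naturally. For a vertex $x$ the right-hand side is $\sum(x\otimes w')\otimes(x\otimes w'')$.
\end{enumerate}

In \cite{hps} the construction is carried out for connected coalgebras, that is, on $\cat{Pair}_0$, while the results are stated on $\cat{Pair}$. We cover both readings. Let $\cat P$ be whichever of the two categories is taken as the domain of $\widehat\psi$. Assertions about comultiplications refer to pairs in $\cat P$, and all other assertions to arbitrary pairs.

The following formula is well known. We derive it from (D1), so that no explicit description of $\omega_L$ is required.

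\begin{lem}\label{lem:grouplike}
For every edge $a$ we have $\psi(t_a)=t_a\otimes t_a$. Consequently $\widehat\psi(x\otimes w)=(x\otimes w)\otimes(x\otimes w)$ whenever $x$ is a vertex and $w$ is a word in the $t_a$.
\end{lem}

\begin{proof}
Since $\Om C_*\Db[1]=R[t]$, naturality gives constants $c_{ij}$ such that $\psi(t_a)=\sum c_{ij}\,t_a^i\otimes t_a^j$ for all $a$. By \eqref{eqn:d2}, the algebra $H_0\Om C_*\Db[2]$ is free on $u=t_{01}$ and $v=t_{12}$, with $t_{02}=uv$. As $\psi$ induces an algebra map on $H_0$,
$$\sum c_{ij}\,(uv)^i\otimes(uv)^j=\sum c_{ij}c_{kl}\,u^iv^k\otimes u^jv^l.$$
The word $(uv)^i$ does not occur on the right for $i\geq2$, so $c_{ij}=0$ unless $i,j\leq1$. By (D1), therefore, $\psi[a]=[a]\otimes1+1\otimes[a]+c\,[a]\otimes[a]$ for some $c\in R$, and $c_{10}=c_{01}=1-c$. The coefficients of $u\otimes v$ give $(1-c)^2=0$, whence $c=1$.
\end{proof}

\section{The coHochschild model of a homotopy coincidence space}

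We abbreviate $\op E_{|g|,|h|}$ to $\op E$, or to $\op E(K)$ when $L$ is fixed and $K$ varies. The projection $e:\op E\to|K|$ is pulled back from $|L|^I\to|L|\times|L|$, so it is a fibration, with fiber $\Om|L|$ over each vertex. Our goal in this section is the following theorem.

\begin{thm}\label{thm:main}
There is a chain map $\theta:\cohoch(C_*K,C_*L)\to S_*\op E_{|g|,|h|}$, natural in the pair $g,h:K\to L$, such that $\Delta\theta$ and $(\theta\otimes\theta)\widehat\psi$ are naturally chain homotopic. Given $L$, the map $\theta$ is a quasi-isomorphism for all $K$, $g$ and $h$ if and only if $L$ is grouplike.
\end{thm}

\begin{ex}\label{ex:dunce}
Let $L$ be the dunce cap. It has one vertex, one nondegenerate edge $a$, and one nondegenerate $2$-simplex, all of whose faces are $a$. Then $M(L)=\langle t\mid t^2=t\rangle$ has two elements, while $\pi$ is trivial. Take either $K=\Delta[0]$, or $K=L$ and $g=h=Id$. By \eqref{eqn:d2} and \eqref{eqn:d1}, $H_0\cohoch(C_*K,C_*L)\cong R^2$ in both cases. The space $\op E$ is the based, respectively free, loop space of $|L|$, and is path connected. So there is no quasi-isomorphism at all between the two complexes, and some hypothesis on $L$ is unavoidable.
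\end{ex}

We first construct $\theta$. We then show that it can be tested on any one simply connected $K$, and finally we test it on the universal cover.

\subsection{Acyclic models and the comparison map}

We use the classical theorem in the following form.

\begin{thm}[Acyclic models]\cite{em}, \cite[VI.11]{dold}\label{thm:am}
Let $F$ and $G$ be functors from a category $\cat C$ to chain complexes, and let $\op M$ be a set of objects of $\cat C$. Suppose that each $F_n$ is a retract of a direct sum of functors $R[\cat C(P,-)]$ with $P\in\op M$, and that $H_nG(P)=0$ for all $n>0$ and $P\in\op M$. Then every natural transformation $H_0F\to H_0G$ is induced by a natural chain map $F\to G$, which is unique up to natural chain homotopy.
\end{thm}

For $n,k\geq0$ and $m_1,\dots,m_k\geq1$, the set-valued functor $K_n\times L_{m_1}\times\dots\times L_{m_k}$ on $\cat{Pair}$ is represented by the pair
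\begin{equation}\label{eqn:model}
\Delta[n]\rightrightarrows\Db[n]\vee\Db[n]\vee\Db[m_1]\vee\dots\vee\Db[m_k],
\end{equation}
in which $g$ and $h$ are the quotient maps onto the first and second summands. On $\cat{Pair}_0$ it is represented by the same pair with $\Db[n]$ in place of the source $\Delta[n]$. These are our models.

\begin{lem}\label{lem:models}
On either category, the hypotheses of Theorem \ref{thm:am} hold for $F=\cohoch$ and for $G=S_*\op E$ or $G=S_*\op E\otimes S_*\op E$.
\end{lem}

\begin{proof}
In each degree, $\cohoch$ is a direct sum of functors $C_nK\otimes C_{m_1}L\otimes\dots\otimes C_{m_k}L$. Normalized chains are a natural direct summand of unnormalized chains, so this functor is a retract of $R[K_n\times L_{m_1}\times\dots\times L_{m_k}]$.

Now consider a model. Since $|\Db[m]|$ is homotopy equivalent to a wedge of circles, so is $|L|$, and the components of $\Om|L|$ are weakly contractible. Hence $e:\op E\to|K|$ is injective on $\pi_j$ for all $j\geq1$ and all base points. But $e$ is null-homotopic. This is clear if $K=\Delta[n]$. If $K=\Db[n]$, compose the tautological homotopy $|g|e\simeq|h|e$ with the projection of $|L|$ onto its first summand. The components of $\op E$ are therefore weakly contractible. Thus $S_*\op E$ is chain homotopy equivalent to a free module concentrated in degree $0$, and so is its tensor square.
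\end{proof}

For a word $w=t_{a_1}\cdots t_{a_k}$, let $\ell_w$ be the loop in $|L|$ that runs through $a_1,\dots,a_k$ in turn, and let $\bar\ell_w$ be its reverse. For a vertex $x$ of $K$, let $\langle x,w\rangle\in H_0\op E$ be the class of the point $(x,\bar\ell_w)$.

\begin{prop}\label{prop:theta}
There is a natural chain map $\theta:\cohoch\to S_*\op E$ on $\cat{Pair}$ that induces $x\otimes w\mapsto\langle x,w\rangle$ on $H_0$. It is comultiplicative up to natural chain homotopy.
\end{prop}

\begin{proof}
The elements $x\otimes w$ form a basis of $\cohoch$ in degree $0$, and the assignment $x\otimes w\mapsto\langle x,w\rangle$ is natural. We check that it kills boundaries. Those coming from \eqref{eqn:d2} are killed because a $2$-simplex $y$ is a homotopy between the loops $y_{02}$ and $y_{01}y_{12}$. For \eqref{eqn:d1}, let $x$ be an edge. Given $s\in[0,1]$, follow $hx$ from time $s$ to time $1$, then $\ell_w$, then $gx$ from time $0$ to time $s$. The reverse of this path, together with $x(s)$, is a point of $\op E$ depending continuously on $s$. Hence $\langle x_0,t_{hx}w\rangle=\langle x_1,wt_{gx}\rangle$.

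Theorem \ref{thm:am} and Lemma \ref{lem:models} now provide $\theta$. By Lemma \ref{lem:grouplike}, the natural chain maps $\Delta\theta$ and $(\theta\otimes\theta)\widehat\psi$ on $\cat P$ both induce $x\otimes w\mapsto\langle x,w\rangle\otimes\langle x,w\rangle$ on $H_0$. By the uniqueness in Theorem \ref{thm:am}, they are naturally chain homotopic.
\end{proof}

\subsection{Homology theories over $L\times L$}

Fix $L$. A pair with target $L$ is the same thing as a simplicial set $K$ over $L\times L$. As $L$ is reduced, $\Delta[0]$ is such an object in exactly one way, and we denote it by $*$.

\begin{defn}
A functor $F$ from simplicial sets over $L\times L$ to chain complexes is a \emph{homology theory} if it has the following properties.
\begin{enumerate}
\item[(H1)] The functor $H_*F$ takes disjoint unions to direct sums, and $H_*F(K)=\colim_nH_*F(K^n)$.
\item[(H2)] For all $K$ and $n\geq0$, the functor $F$ takes the square
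$$\xymatrix{\coprod\del\Delta[n]\ar[r]\ar[d]&\coprod\Delta[n]\ar[d]\\ K^{n-1}\ar[r]&K^n}$$
attaching the nondegenerate $n$-simplices to a homotopy pushout. That is, the mapping cones of the two rows are mapped quasi-isomorphically, so that there is a Mayer-Vietoris sequence.
\item[(H3)] For every $\Delta[n]$ over $L\times L$, each vertex $*\to\Delta[n]$ induces a quasi-isomorphism. It follows that every map between simplices over $L\times L$ does so.
\end{enumerate}
\end{defn}

\begin{lem}\label{lem:theories}
The functor $S_*\op E(-)$ is a homology theory. So is $\cohoch(-;A)$, provided that every $t_a$ is invertible in $H_0A$.
\end{lem}

\begin{proof}
For $S_*\op E$, property (H1) holds because singular simplices have compact, connected images. Property (H3) holds because the pullback of a homotopy equivalence along a fibration is a weak equivalence. For the same reason, in (H2) we may replace $|K^{n-1}|$ and $\coprod|\del\Delta[n]|$ by the complements of the barycenters of the $n$-cells in $|K^n|$ and $\coprod|\Delta[n]|$. Excision then identifies both relative homologies with that of the part of $\op E$ over the open $n$-cells, relative to the part over the punctured cells.

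For $\cohoch(K;A)=C_*K\otimes A$, property (H1) is clear. In (H2) the two rows induce injections with isomorphic cokernels.

To prove (H3), fix a vertex $v$ of $\Delta[n]$. The other nondegenerate simplices come in couples $(y,x)$, where $y$ does not contain $v$ and $x$ is spanned by $y$ and $v$. Adjoining these couples one at a time, in order of increasing dimension, filters $\cohoch(\Delta[n];A)$ by subcomplexes, starting from $\cohoch(v;A)$. The successive quotients have the form $(x\otimes A)\oplus(y\otimes A)$. Write $m=\dim x$ and $y=\del_ix$. By \eqref{eqn:d}, such a quotient is, up to signs and a shift, the mapping cone of the self-map of $A$ given by
$$w\mapsto\begin{cases}w\,t_{gx_{01}}&\text{if }i=0,\\ w&\text{if }0<i<m,\\ t_{hx_{m-1,m}}\,w&\text{if }i=m.\end{cases}$$
By hypothesis this map is a quasi-isomorphism, so every quotient is acyclic.
\end{proof}

\begin{prop}\label{prop:compare}
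Let $\phi:F\to G$ be a natural chain map between homology theories. If $\phi$ is a quasi-isomorphism on one nonempty, simply connected object $X$, then it is a quasi-isomorphism on every object.
\end{prop}

\begin{proof}
The mapping cone $Q$ of $\phi$ is again a homology theory, by the five lemma. We prove by induction on $j$ that $H_jQ(K)=0$ for all $K$. This is trivial for $j<0$.

Suppose that $H_{j-1}Q$ vanishes identically. The Mayer-Vietoris sequence shows that $H_jQ$ takes the squares in (H2) to pushouts of modules. Consider the natural map
\begin{equation}\label{eqn:colim}
\colim_{\Delta[n]\to K}H_jQ(\Delta[n])\longrightarrow H_jQ(K),
\end{equation}
where the colimit is taken over the category of simplices of $K$. It is an isomorphism when $K$ is a standard simplex. Its source preserves all colimits in $K$, and its target preserves disjoint unions, the pushouts in (H2) and unions of skeleta. By induction over skeleta, \eqref{eqn:colim} is an isomorphism for every $K$.

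By (H3), the diagram on the left of \eqref{eqn:colim} consists of isomorphisms, so it is a local system on $K$ with fiber $H_jQ(*)$. On $X$ this local system is constant. Therefore $H_jQ(*)\cong H_jQ(X)=0$, and \eqref{eqn:colim} now gives $H_jQ(K)=0$ for all $K$.
\end{proof}

\subsection{The universal cover}

The universal cover $\Lt$ of $L$ has $\Lt_n=\pi\times L_n$, with
$$\del_0(\gamma,y)=\big(\gamma\,\epsilon(t_{y_{01}}),\del_0y\big),$$
while the other faces and the degeneracies act on $y$ alone. Its vertices are the elements of $\pi$. We regard $\Lt$ as a pair by taking $g$ to be constant and $h$ to be the covering projection.

\begin{lem}\label{lem:cover}
Let $L$ be any reduced simplicial set. The homologies of $\op E(\Lt)$ and of $\cohoch(\Lt;A)$ are concentrated in degree $0$. They are free on the classes $\langle\gamma,1\rangle$ and $\gamma\otimes1$ respectively, where $\gamma\in\pi$.
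\end{lem}

\begin{proof}
Given $(x,\ell)\in\op E(\Lt)$, lift $\ell$ to a path ending at $x$. This identifies $\op E(\Lt)$ with the space of paths in $|\Lt|$ that start at a vertex. That space is a disjoint union of contractible spaces, each containing exactly one of the constant paths at the vertices $\gamma$.

As a graded module, $\cohoch(\Lt;A)$ is the direct sum of the subcomplex $R[\pi]\otimes A$ and of $R[\pi]\otimes C_{>0}L\otimes A$. It is thus the mapping cone of the component
$$\delta:R[\pi]\otimes C_{>0}L\otimes A\to R[\pi]\otimes A$$
of its differential. Since $g$ is constant, the last sum in \eqref{eqn:d} vanishes, and we find that
$$\delta(\gamma\otimes y\otimes w)=\gamma\,\epsilon(z_y)\otimes w-\gamma\otimes z_yw$$
for every nondegenerate simplex $y$ of positive dimension.

For a reduced word $w$, let $v(y,w)$ be the longer of $w$ and the reduced form of $z_yw$. It equals $z_yw$ unless $w$ begins with $t_y^{-1}$, which can happen only in the extended case. Looking at first letters, we see that $(y,w)\mapsto v(y,w)$ is a bijection onto the set of nonempty reduced words. Modulo shorter words, $\delta$ maps $R[\pi]\otimes y\otimes w$ isomorphically onto $R[\pi]\otimes v(y,w)$, either by $-Id$ or by right multiplication by $\epsilon(t_y)\in\pi$. By induction on word length, $\delta$ is injective and its image is a complement of $R[\pi]\otimes1$. The cone of $\delta$ is therefore quasi-isomorphic to its cokernel, which is $R[\pi]\otimes1$.
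\end{proof}

The main theorem now follows at once.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Proposition \ref{prop:theta} provides $\theta$ and the homotopy. If $L$ is grouplike, then the source and the target of $\theta$ are homology theories over $L\times L$, by Lemma \ref{lem:theories}. On $\Lt$ the map $\theta$ sends the class of $\gamma\otimes1$ to $\langle\gamma,1\rangle$, so it is a quasi-isomorphism there, by Lemma \ref{lem:cover}. By Proposition \ref{prop:compare}, it is a quasi-isomorphism for all $K$, $g$ and $h$.

Conversely, for $K=\Delta[0]$ the map $H_0\theta$ is the linearization of the canonical homomorphism $M(L)\to\pi$, followed by inversion in $\pi$. If it is bijective, then $M(L)\cong\pi$ is a group.
\end{proof}

\section{The extended coHochschild complex}

We now remove the hypothesis on $L$. By Lemma \ref{lem:grouplike}, $\psi$ extends uniquely to a chain algebra map $\Om^{\pm}C_*L\to\Om^{\pm}C_*L\otimes\Om^{\pm}C_*L$, with $\psi(t_a^{-1})=t_a^{-1}\otimes t_a^{-1}$. Formula \eqref{eqn:psi} therefore defines a linear map $\widehat\psi$ on the extended complex.

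\begin{thm}\label{thm:ext}
Let $g,h:K\to L$ be simplicial maps, where $L$ is any reduced simplicial set. Then $\widehat\psi$ is a chain map on $\cohoch^{\pm}(C_*K,C_*L)$, and there is a quasi-isomorphism
$$\cohoch^{\pm}(C_*K,C_*L)\xrightarrow{\simeq}S_*\op E_{|g|,|h|}$$
that is comultiplicative up to chain homotopy.
\end{thm}

\begin{proof}
We enlarge $L$ so that its edges become invertible; a similar device is used in \cite{rt}. For each nondegenerate edge $a$, adjoin two edges $a'$, $a''$ and two $2$-simplices $y_a'$, $y_a''$ with
$$(\del_2,\del_0)\,y_a'=(a,a'),\qquad(\del_2,\del_0)\,y_a''=(a'',a),$$
and with $\del_1y_a'$ and $\del_1y_a''$ degenerate. The result $L^+$ is grouplike, since $t_at_{a'}=1=t_{a''}t_a$ in $M(L^+)$. It is obtained from $L$ by filling horns, so there is a deformation retraction $\rho:|L^+|\to|L|$. Applying $\rho$ to paths gives a weak equivalence from the coincidence space of $K\rightrightarrows L^+$ to $\op E(K)$. By Theorem \ref{thm:main}, the composite
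$$\rho_*\theta:\cohoch(C_*K,C_*L^+)\to S_*\op E(K)$$
is a quasi-isomorphism, comultiplicative up to chain homotopy.

Define an algebra map $r:\Om C_*L^+\to\Om^{\pm}C_*L$ to be the inclusion on $\Om C_*L$, with
$$r(t_{a'})=r(t_{a''})=t_a^{-1},\qquad r[y_a']=r[y_a'']=0.$$
It is surjective, and it is a chain map by \eqref{eqn:d2}. We claim that $(r\otimes r)\psi=\psi r$. On $\Om C_*L$ this holds by naturality, and on the new edges by Lemma \ref{lem:grouplike}. If $y$ is a new $2$-simplex, then $\psi[y]$ is the image of an element of degree $1$ in $\Om C_*\Db[2]\otimes\Om C_*\Db[2]$. Each of its terms therefore contains the letter $[y]$ and is killed by $r\otimes r$. This proves the claim. It follows from \eqref{eqn:d} and (D2) that
$$\hat r=Id\otimes r:\cohoch(C_*K,C_*L^+)\to\cohoch^{\pm}(C_*K,C_*L)$$
is a surjective chain map with $(\hat r\otimes\hat r)\widehat\psi=\widehat\psi\hat r$. In particular $\widehat\psi$ is a chain map on the target.

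As functors of $K$ over $L\times L$, the source and the target of $\hat r$ are homology theories, by Lemma \ref{lem:theories}. For $K=\Lt$, both have homology free on the classes $\gamma\otimes1$. For the target this is Lemma \ref{lem:cover}, and for the source it follows from that lemma and the quasi-isomorphism $\rho_*\theta$. By Proposition \ref{prop:compare}, $\hat r$ is a quasi-isomorphism for every $K$.

Since both complexes are degreewise free, $\hat r$ has a chain homotopy inverse $\sigma$, and
$$\widehat\psi\sigma\simeq(\sigma\hat r\otimes\sigma\hat r)\widehat\psi\sigma=(\sigma\otimes\sigma)\widehat\psi\hat r\sigma\simeq(\sigma\otimes\sigma)\widehat\psi.$$
The composite $\rho_*\theta\sigma$ is the required map.
\end{proof}

\end{document}
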